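\documentclass[11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\ang{\langle}{\rangle}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cadlag}{c\`adl\`ag}

\title[Martingale transforms of finite rank]{Martingale transforms of finite rank\\ and sharp $p$-variation estimates}
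\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the $p$-variation estimate of Friz and Zorin-Kranich for It\^o integrals of two-parameter integrands holds without its lower order terms, and extends to the critical exponent in weak variation, with a constant of optimal order in the rank of the integrand.
We also prove that the weak variation of such an integral is equivalent in $L^q$ to that of its square function, and we find the sharp entropy condition that can replace finite rank in the first estimate.
\end{abstract}
\maketitle

\section{Statement of main results}

\subsection{Background}
We work on a filtered probability space $(\Omega,\cF,(\cF_t)_{t\ge0},\P)$ that satisfies the usual conditions.
Intervals $[s_l,t_l]$, $1\le l\le m$, are called \emph{non-overlapping} if $0\le s_1\le t_1\le s_2\le\dots\le t_m$.
For $0<p\le\infty$, the \emph{$p$-variation} and the \emph{weak $p$-variation} of a process $\Xi=(\Xi_{s,t})_{s\le t}$ are
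\begin{equation}\label{eq:V}
V^p\Xi:=\sup\norm{(\Xi_{s_l,t_l})_l}_{\ell^p},
\qquad
V^{p,\infty}\Xi:=\sup m^{1/p}\min_{l\le m}\abs{\Xi_{s_l,t_l}},
\end{equation}
with suprema over all finite collections of non-overlapping intervals.
The second quantity is obtained from the first by replacing $\ell^p$ with the Lorentz space $\ell^{p,\infty}$, so that
\begin{equation}\label{eq:embed}
V^r\Xi\lesssim V^{p,\infty}\Xi\le V^p\Xi,\qquad p<r.
\end{equation}
For a path $f$, both notions refer to the increments $\delta f_{s,t}=f_t-f_s$.

L\'epingle's inequality \cite{Lep76} bounds the moments of $V^rg$, $r>2$, for a martingale $g$.
Rough path theory needs similar bounds for the integrals
\begin{equation}\label{eq:Pi}
\Pi(F,g)_{s,t}:=\int_{(s,t]}F_{s,u-}\,dg_u .
\end{equation}
Here, each initial time $s$ gives a different martingale.
In applications, these martingales are tied together by an algebraic identity.
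We say that a \cadlag{} adapted process $F$ has \emph{rank at most $N$} if there are \cadlag{} adapted processes $F^i,\tilde F^i$ with
\begin{equation}\label{eq:rank}
F_{s,u}-F_{t,u}=\sum_{i=1}^N F^i_{s,t}\tilde F^i_{t,u},\qquad s\le t\le u.
\end{equation}
For such $F$, the main theorem of Friz and Zorin-Kranich \cite[Theorem 1.1]{FZ23} is the estimate
\begin{equation}\label{eq:FZ}
\norm{V^r\Pi(F,g)}_q\lesssim\norm{V^pF}_{q_1}\norm{V^\infty g}_{q_0}
+\sum_{i=1}^N\norm{V^{p_{i,1}}F^i\cdot V^{p_{i,0}}\Pi(\tilde F^i,g)}_q .
\end{equation}
It holds for $1\le q_0<\infty$ and $1/q=1/q_0+1/q_1$, provided that $1/r<1/p+1/2$ and $1/r<1/p_{i,0}+1/p_{i,1}$ for all $i$.
The integral is constructed there as the limit, along adapted partitions $\pi$, of the Riemann sums
\[
\Pi^\pi(F,g):=\Pi(F^{(\pi)},g),\qquad F^{(\pi)}_{s,t}:=F_{\lfloor s,\pi\rfloor,\lfloor t,\pi\rfloor},
\]
where $\lfloor t,\pi\rfloor$ is the last point of $\pi$ in $[0,t]$.
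This construction requires further moment and convergence hypotheses on $F^i$, $\tilde F^i$, and $\Pi^\pi(\tilde F^i,g)$.

\subsection{It\^o integral}
Our first result removes the sum from \eqref{eq:FZ}, together with all quantitative hypotheses on the factors in \eqref{eq:rank}.
Only their number matters.
We write $\norm g_{(q_0)}:=\norm{V^\infty g}_{q_0}$ for $q_0<\infty$, and $\norm g_{(\infty)}:=\norm g_{\mathrm{BMO}}$.

\begin{theorem}\label{thm:main}
Let $0<p,q_1\le\infty$ and $1\le q_0\le\infty$, and let
\[
1/\rho=1/p+1/2,\qquad 1/q=1/q_0+1/q_1>0.
\]
Let $F$ have rank at most $N$, and let $g$ be a \cadlag{} martingale.
\begin{enumerate}
\item We have
\begin{equation}\label{eq:main}
\norm{V^{\rho,\infty}\Pi(F,g)}_q\lesssim\sqrt{N+1}\,\norm{V^{p,\infty}F}_{q_1}\norm g_{(q_0)}.
\end{equation}
\item If $q_0<\infty$ and the two norms on the right are finite, then $\Pi^\pi(F,g)\to\Pi(F,g)$ in $L^q(V^r)$ for every $r>\rho$.
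\end{enumerate}
\end{theorem}

By \eqref{eq:embed}, it follows that, whenever $1/r<1/p+1/2$,
\begin{equation}\label{eq:strong}
\norm{V^r\Pi(F,g)}_q\lesssim\sqrt{N+1}\,\norm{V^pF}_{q_1}\norm{V^\infty g}_{q_0}.
\end{equation}
Both estimates also apply to Riemann sums, because passing from $F$ to $F^{(\pi)}$ increases neither the rank nor the variation.

For every choice of exponents, the order $\sqrt N$ is optimal, even for deterministic $F$ and Brownian $g$ (Example~\ref{ex:constants}).
In particular, no such estimate holds without a structural assumption on $F$.
Moreover, \eqref{eq:strong} fails at $r=\rho$ for every $p$ (Example~\ref{ex:strong}).

We give three cases in which \eqref{eq:strong} says more than \eqref{eq:FZ}.
\begin{itemize}
\item A controlled remainder $R_{s,t}=\delta Y_{s,t}-Y'_s\,\delta X_{s,t}$ has rank at most $2$. Hence $\Pi(R,g)$ is bounded in terms of $R$ and $g$ alone, for arbitrary \cadlag{} adapted $X,Y,Y'$.
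\item A component of a geometric or branched rough path has finite rank by Chen's relation. Its integral is bounded without reference to any other component.
\item For $F_{s,t}=\exp(X_t-X_s)$, we have $F_{s,u}-F_{t,u}=(F_{s,t}-1)F_{t,u}$. With this factorization, $\Pi(F,g)$ occurs on both sides of \eqref{eq:FZ}, while \eqref{eq:strong} applies with $N=1$ and $p=\infty$.
\end{itemize}

\subsubsection{Relation to previous works}
Maximal estimates for one-parameter transforms with unbounded multipliers appear in \cite{CL92}.
For $F=\delta f$ with a martingale $f$, variational estimates were proved in \cite{FV08,DMT12,CF19,KZ19}.
For $F=\delta f$ with general adapted $f$ and $q_0<\infty$, the estimate \eqref{eq:strong} is contained in \cite{FZ23}, since the sum in \eqref{eq:FZ} can then be absorbed.
To our knowledge, \eqref{eq:FZ} has remained the best estimate for general $F$.
Later work treats Besov norms \cite{FS22}, or starts from moment bounds by deterministic controls and uses stochastic sewing or Kolmogorov criteria \cite{AP24,DFP26}.

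At the critical exponent, jump inequalities are known for $F\equiv1$ \cite{PX88,Bou89,MSZ20} and for paraproducts of two martingales \cite{DMT12,KZ19}.
If $N_\lambda$ is the largest number of non-overlapping intervals with $\abs{\Pi_{s,t}}>\lambda$, they bound $\norm{\lambda N_\lambda^{1/\rho}}_q$ for each fixed $\lambda$.
In \eqref{eq:main}, the supremum over $\lambda$ is inside the norm.
Lorentz refinements of $p$-variation were studied for random series in \cite{PX87}.

Our proof uses greedy stopping times, as do \cite{PX88,Bou89,FZ23}.
The new step is to control all initial times $s\le\tau$ together after a stopping time $\tau$.
By \eqref{eq:rank} and the optimal design theorem of Kiefer and Wolfowitz \cite{KW60}, which is a form of John's ellipsoid theorem, the corresponding martingales are dominated by a single martingale in a Euclidean space.
We then sum over scales with the help of a law of large numbers, which avoids any loss in the exponent.

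\subsection{Two-sided estimates}
Theorem~\ref{thm:main} describes the worst case for given norms of $F$ and $g$.
For an individual pair $(F,g)$, the regularity of the integral is determined by the square function
\[
\Sigma(F,g)_{s,t}:=\Bigl(\int_{(s,t]}\abs{F_{s,u-}}^2\,d[g]_u\Bigr)^{1/2}.
\]
This is the content of the following Burkholder--Davis--Gundy (BDG) inequality.

\begin{theorem}\label{thm:BDG}
Let $1<\rho<\infty$ and $1\le q<\infty$.
Let $F$ have rank at most $N$, and let $g$ be a \cadlag{} local martingale.
Then
\begin{equation}\label{eq:BDG}
\frac{\norm{V^{\rho,\infty}\Sigma(F,g)}_q}{\sqrt{N+1}}
\lesssim\norm{V^{\rho,\infty}\Pi(F,g)}_q
\lesssim\sqrt{N+1}\,\norm{V^{\rho,\infty}\Sigma(F,g)}_q .
\end{equation}
If $g$ is continuous, this holds for all $0<\rho,q<\infty$.
\end{theorem}

For martingales with jumps, neither $\rho>1$ nor $q\ge1$ can be relaxed (Example~\ref{ex:range}).
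The analogue of \eqref{eq:BDG} for $V^\rho$ is false in general (Example~\ref{ex:strong}).

\subsubsection{Further variants}
Theorems~\ref{thm:main} and~\ref{thm:BDG} extend to integrands with values in a tensor product of $k$ Euclidean spaces and to vector-valued $g$.
The constants then depend on $k$, but not on the dimensions; see Remark~\ref{rem:tensor}.

\subsection{Integrands of infinite rank}
Although \eqref{eq:rank} cannot simply be dropped, it can be replaced by a metric condition.
Let $F,G$ be \cadlag{} adapted, and let $\cN:(0,1]\to\{2,3,\dots\}$ be nonincreasing.
We say that $F$ has \emph{envelope $G$ and covering bound $\cN$} if the following holds.
\begin{enumerate}
\item[(a)] $\abs{F_{s,u}}\le G_{a,u}$ for $a\le s\le u$.
\item[(b)] For all $a\le v$, there is an $\cF_v$-measurable random pseudometric $d_{a,v}$ on $[a,v]$ such that
\[
\abs{F_{s,u}-F_{s',u}}\le d_{a,v}(s,s')\,G_{a,u},\qquad s,s'\in[a,v],\quad u\ge v,
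\]
and, for every $\epsilon\in(0,1]$, the interval $[a,v]$ is covered by $\cN(\epsilon)$ sets of $d_{a,v}$-diameter at most $\epsilon$.
\end{enumerate}
In the next result, we restrict the initial times $s_l$ in $V^{\rho,\infty}\Pi$ to dyadic rationals, so that no choice of version is involved.

\begin{theorem}\label{thm:entropy}
Let the exponents and $g$ be as in Theorem~\ref{thm:main}.
If $F$ has envelope $G$ and covering bound $\cN$, then
\begin{equation}\label{eq:entropy}
\norm{V^{\rho,\infty}\Pi(F,g)}_q\lesssim D(\cN)\norm{V^{p,\infty}G}_{q_1}\norm g_{(q_0)},
\qquad D(\cN):=\int_0^1\sqrt{\log\cN(\epsilon)}\,d\epsilon .
\end{equation}
For every $\cN$, the best constant in this estimate is comparable to $D(\cN)$.
In particular, it is finite if and only if $D(\cN)<\infty$.
\end{theorem}

The quantity $D(\cN)$ is Dudley's entropy integral \cite{Dud67}.
For its use in maximal inequalities for families of martingales, see \cite{Nis00}.

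\begin{example}
Let $A$ be \cadlag{}, adapted, and nondecreasing with $A_0=0$, and let $0<\theta\le\min(1,1/p)$.
Suppose that $F_{t,t}=0$ and
\[
\abs{F_{s,u}-F_{t,u}}\le(A_t-A_s)^\theta(A_u-A_s)^{1/p-\theta},\qquad s\le t\le u .
\]
We can take $G=(\delta A)^{1/p}$, $d_{a,v}(s,s')=(\abs{A_s-A_{s'}}/(A_v-A_a))^\theta$ with $0/0=0$, and $\cN(\epsilon)=1+\lceil\epsilon^{-1/\theta}\rceil$.
This gives
\[
\norm{V^{\rho,\infty}\Pi(F,g)}_q\lesssim\theta^{-1/2}\norm{A_\infty^{1/p}}_{q_1}\norm g_{(q_0)}.
\]
Thus, any positive amount of regularity in the initial time is enough.
One such integrand is $F_{s,t}=\abs{X_t-X_s}$, with $p\ge1$, $\theta=1/p$, and $A_t=(V^p_{[0,t]}X)^p$.
\end{example}

\subsection{Notation and conventions}\label{sec:notation}
We abbreviate $\norm\cdot_q=\norm\cdot_{L^q(\Omega)}$.
Constants implicit in $\lesssim$ depend only on the exponents.
Martingales start at $0$, and $\norm g_{\mathrm{BMO}}$ is the least $c$ such that $\E([g]_\infty-[g]_{\tau-}\mid\cF_\tau)\le c^2$ for all stopping times $\tau$.
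The compensator of a process $A$ is denoted by $\widehat A$.

As in \cite{FZ23}, a two-parameter process $F$ is \emph{adapted} if $F_{s,t}$ is $\cF_t$-measurable.
It is \emph{\cadlag{}} if it is jointly right continuous and has joint limits from the other three quadrants; it is then locally bounded.
An \emph{adapted partition} is a sequence of stopping times $0=\pi_0\le\pi_1\le\dots$ tending to infinity.
Limits in $\pi$ are net limits with respect to inclusion.

If $F$ has finite rank, then \eqref{eq:Pi} has a version that is right continuous in $s$ and \cadlag{} in $t$.
It is constructed in Section~\ref{sec:conv}, and Theorems~\ref{thm:main} and~\ref{thm:BDG} refer to it.

Until Section~\ref{sec:conv}, we fix $T<\infty$ and a finite set $S\subset[0,T)$, and we stop $g$ at time $T$.
A \emph{family} is a collection of \cadlag{} adapted processes $(\Xi_{s,t})_t$, $s\in S$, that vanish for $t\le s$ and are constant for $t\ge T$.
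We regard $\Pi=\Pi(F,g)$ and $\Sigma=\Sigma(F,g)$ as families, and $\Delta$ denotes jumps in $t$.
Let $W^\rho\Xi$ be defined like $V^{\rho,\infty}\Xi$, but using only intervals with $s_l\in S$ and $s_l<t_l\le T$.

Suppose that a two-parameter process $\Xi$ vanishes on the diagonal and is right continuous in $s$.
Then $W^\rho\Xi$ increases to $V^{\rho,\infty}\Xi$ along $T=j$, $S=2^{-j}\Z\cap[0,j)$, $j\to\infty$.
This applies to $\Sigma$ by dominated convergence, and to the above version of $\Pi$.
It therefore suffices to prove our estimates for $W^\rho\Pi$ and $W^\rho\Sigma$, uniformly in $S$ and $T$.

\section{Vector-valued estimates after a stopping time}
The main result of this section is Lemma~\ref{lem:design}, which is the only step in our estimates that uses \eqref{eq:rank}.
First, we collect the classical inequalities that we need.

\subsection{Compensators and Davis decomposition}
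The following facts can be found in \cite{Bur73,LLP80,DM82}.
For a real locally square integrable martingale $Y$ and $0<b<\infty$,
\begin{equation}\label{eq:Ros}
\norm{\sup\abs Y}_b\lesssim_b\norm{\ang Y_\infty^{1/2}}_b+\one_{b>2}\norm{\sup\abs{\Delta Y}}_b .
\end{equation}
For a locally integrable, \cadlag{}, adapted, nondecreasing process $A$ with $A_0=0$,
\begin{equation}\label{eq:dual}
\norm{\widehat A_\infty}_b\lesssim_b\norm{A_\infty}_b,\qquad1\le b<\infty .
\end{equation}
If also $\Delta A\le w$, where $w$ is adapted, left continuous, and nondecreasing, then
\begin{equation}\label{eq:Len}
\norm{\widehat A_\infty}_b\lesssim_b\norm{A_\infty}_b+\norm{w_\infty}_b,\qquad0<b<\infty .
\end{equation}
For $b<1$, this is Lenglart's inequality with the dominating process $A_-+w$.

For $1\le q_0<\infty$, the Davis decomposition writes $g=g'+g''$ as a sum of martingales with $\abs{\Delta g'_t}\le4\sup_{u<t}\abs{\Delta g_u}$ and $\norm{V^1g''}_{q_0}\lesssim\norm g_{(q_0)}$.
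The BDG inequality and \eqref{eq:Len}, applied to $A=[g']$, give
\begin{equation}\label{eq:Davis}
\norm{([g']_\infty+\ang{g'}_\infty)^{1/2}}_{q_0}+\norm{V^1g''}_{q_0}\lesssim\norm g_{(q_0)}.
\end{equation}
If $\norm g_{\mathrm{BMO}}\le1$ and $B=[g]+\ang g$, then the John--Nirenberg inequality for $[g]$ and \eqref{eq:dual} give, for every stopping time $\sigma$,
\begin{equation}\label{eq:JN}
\E(B_\infty-B_\sigma)^b\lesssim_b\P(\sigma<\infty),\qquad0<b<\infty .
\end{equation}

Finally, $\exp(\theta Y-\theta^2([Y]+\ang Y)/2)$ is a supermartingale for every $\theta\in\R$, by \cite[Proposition 4.2.1]{BJY86}.
Suppose that $\tau\le\zeta$ are stopping times, $Y$ vanishes on $[0,\tau]$, and $[Y]_t+\ang Y_t\le\kappa^2$ for $t<\zeta$, with an $\cF_\tau$-measurable $\kappa\ge0$.
The maximal inequality and optimization in $\theta$ then yield
\begin{equation}\label{eq:gauss}
\P\bigl(\sup_{t<\zeta}\abs{Y_t}>x\kappa\bigm|\cF_\tau\bigr)\le2e^{-x^2/2},\qquad x>0 .
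\end{equation}

\subsection{BDG inequality strictly before a stopping time}
We will need bounds that do not involve the jump at the terminal time.

\begin{lemma}\label{lem:BDG}
Let $\tau\le\zeta$ be stopping times and $\lambda>0$.
Let $M$ be a local martingale in a Euclidean space that vanishes on $[0,\tau]$, and put
\[
J_t:=\sum_{u\le t\wedge\zeta}\abs{\Delta M_u}\one_{\abs{\Delta M_u}>2\lambda}.
\]
Suppose that $\widehat J_t\le\lambda$ for $t<\zeta$, and that one of the two random variables $\sup_{t<\zeta}\abs{M_t}$ and $\sup_{t<\zeta}[M]_t^{1/2}$ is almost surely at most $\lambda$.
Then, independently of the dimension,
\[
\E\bigl(\sup_{t<\zeta}(\abs{M_t}+[M]_t^{1/2})^b\bigm|\cF_\tau\bigr)\lesssim_b\lambda^b,\qquad1\le b<\infty .
\]
\end{lemma}

\begin{proof}
Stop $M$ at $\zeta$.
Let $P$ be the sum of its jumps of size greater than $2\lambda$.
The local martingale $M':=M-P+\widehat P$ has jumps of size at most $4\lambda$.
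Before $\zeta$, the process $P$ vanishes, and the total variation of $\widehat P$ is at most $\widehat J\le\lambda$.
Hence, passing from $M$ to $M'$ changes each of the two random variables by at most $\lambda$.
Including the jump at $\zeta$, we see that one of $\sup\abs{M'}$ and $[M']_\infty^{1/2}$ is bounded by $6\lambda$.
Now apply the Hilbert space BDG inequality to $\one_EM'$ for $E\in\cF_\tau$.
\end{proof}

\subsection{Domination by a single martingale}

\begin{lemma}\label{lem:design}
Let $F$ have rank at most $N$.
Let $\tau$ be a stopping time and $S'\subseteq S\cap[0,\tau]$ an $\cF_\tau$-measurable random set.
There are $\cF_\tau$-measurable weights $\mu_s\ge0$, supported on $S'$ and of sum at most $1$, such that the local martingale
\[
M_t:=\bigl(\sqrt{\mu_s}\,(\Pi_{s,t}-\Pi_{s,t\wedge\tau})\bigr)_{s\in S}\in\ell^2(S)
\]
satisfies, for all $s\in S'$ and $t\ge\tau$,
\begin{equation}\label{eq:dom}
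\abs{\Pi_{s,t}-\Pi_{s,\tau}}^2\le2(N+1)\abs{M_t}^2,\qquad
\Sigma_{s,t}^2-\Sigma_{s,\tau}^2\le2(N+1)[M]_t .
\end{equation}
\end{lemma}

\begin{proof}
For any finite nonempty collection of vectors $x_s\in\R^{N+1}$, there is a probability vector $\mu$ with rational entries such that
\begin{equation}\label{eq:KW}
\max_s\abs{x_s\cdot y}^2\le2(N+1)\sum_s\mu_s\abs{x_s\cdot y}^2\qquad\text{for all }y\in\R^{N+1}.
\end{equation}
We recall the argument from \cite{KW60}.
Choose a probability vector $\mu^0$ that maximizes the determinant of $\Gamma=\sum_s\mu^0_sx_sx_s^\top$ on the span of the $x_s$.
Differentiating $\log\det\Gamma$ towards the point mass at $s$ gives $x_s\cdot\Gamma^{-1}x_s\le N+1$.
By the Cauchy--Schwarz inequality, $\abs{x_s\cdot y}^2\le(N+1)\,y\cdot\Gamma y$.
Hence, every rational probability vector $\mu\ge\mu^0/2$ satisfies \eqref{eq:KW}.
For fixed $\mu$, the condition \eqref{eq:KW} on $(x_s)$ is closed.
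The first admissible $\mu$ in a fixed enumeration is therefore a Borel function of $(x_s)$.

Take $\mu=0$ if $S'$ is empty.
Otherwise, work on one of the finitely many events on which $S'$ is a fixed set, and let $v:=\max S'\le\tau$.
By \eqref{eq:rank}, for $s\in S'$ and $u\ge v$,
\[
F_{s,u}=x_s\cdot y_u,\qquad
x_s:=(1,F^1_{s,v},\dots,F^N_{s,v}),\quad
y_u:=(F_{v,u},\tilde F^1_{v,u},\dots,\tilde F^N_{v,u}).
\]
The vectors $x_s$ are $\cF_v$-measurable, and so is the associated $\mu$.
Moreover,
\[
\Pi_{s,t}-\Pi_{s,\tau}=x_s\cdot\int_{(\tau,t]}y_{u-}\,dg_u,\qquad
\Sigma_{s,t}^2-\Sigma_{s,\tau}^2=\int_{(\tau,t]}\abs{x_s\cdot y_{u-}}^2\,d[g]_u .
\]
Both inequalities in \eqref{eq:dom} now follow from \eqref{eq:KW}.
\end{proof}

\begin{remark}\label{rem:tensor}
Let $E_0,\dots,E_k$ be Euclidean spaces.
Suppose that $g$ takes values in $E_0$, $F^i$ in $E_1\otimes\dots\otimes E_{k_i}$, and $\tilde F^i$ in $E_{k_i+1}\otimes\dots\otimes E_k$, and read all products as tensor products.
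Then \eqref{eq:KW} holds for $x_s\cdot y:=\sum_ix_s^i\otimes y^i$, with an extra factor depending only on $k$.

To see this, contract the tensor factors with independent vectors of random signs, jointly denoted by $\varepsilon$.
This produces $x_s^\varepsilon,y^\varepsilon\in\R^{N+1}$.
Choose $\mu^0$ to maximize $\E_\varepsilon\log\det\Gamma^\varepsilon$, each determinant being taken on the span of the $x_s^\varepsilon$.
Differentiation gives $\E_\varepsilon\,x_s^\varepsilon\cdot(\Gamma^\varepsilon)^{-1}x_s^\varepsilon\le N+1$.
By the iterated Khintchine inequality and the Cauchy--Schwarz inequality,
\[
\abs{x_s\cdot y}^2\lesssim_k(\E_\varepsilon\abs{x_s^\varepsilon\cdot y^\varepsilon})^2
\le(N+1)\,\E_\varepsilon\,y^\varepsilon\cdot\Gamma^\varepsilon y^\varepsilon
=(N+1)\sum_{s'}\mu^0_{s'}\abs{x_{s'}\cdot y}^2 .
\]
All other steps in the proofs of Theorems~\ref{thm:main} and~\ref{thm:BDG} hold in Euclidean spaces without change.
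\end{remark}

\section{Variational estimates for adapted families}
The purpose of this section is Proposition~\ref{prop:scales}, which turns conditional bounds after a single stopping time into a bound for the weak variation.

\subsection{Stopping time construction}
A \emph{grid} is an almost surely finite optional subset of $[0,T]$.
Its $k$-th smallest element, taken to be $\infty$ if there is none, is a stopping time.

Given a family $H$ and $\lambda>0$, put $\gamma_0:=0$ and
\begin{equation}\label{eq:greedy}
\gamma_k:=\inf\{t:\abs{H_{s,t}}\ge\lambda\text{ for some }s\in S\text{ with }s\ge\gamma_{k-1}\}.
\end{equation}
The finite $\gamma_k$ with $k\ge1$ form a grid $\cG(H,\lambda)$.
By right continuity, each of them admits $s_k\in S\cap[\gamma_{k-1},\gamma_k)$ with $\abs{H_{s_k,\gamma_k}}\ge\lambda$.
The intervals $[s_k,\gamma_k]$ do not overlap.
Hence,
\begin{equation}\label{eq:greedy-prop}
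\#\cG(H,\lambda)\le(W^\rho H/\lambda)^\rho,
\qquad
\abs{H_{s,t}}<\lambda\quad\text{if }(s,t]\cap\cG(H,\lambda)=\emptyset .
\end{equation}

For any grid $\cG$ and stopping time $\tau$, let
\begin{equation}\label{eq:cell}
S_\tau:=\{s\in S:s\le\tau,\ (s,\tau]\cap\cG=\emptyset\},\qquad
\zeta:=\inf(\cG\cap(\tau,\infty)).
\end{equation}
The set $S_\tau$ is $\cF_\tau$-measurable.
For a family $\Xi$, define
\begin{equation}\label{eq:Z}
Z(\Xi,\cG,\tau):=\max_{s\in S_\tau}\sup_{\tau\le t<\zeta}\abs{\Xi_{s,t}-\Xi_{s,\tau-}},
\end{equation}
with the value $0$ if $S_\tau=\emptyset$ or $\tau=\infty$.

\subsection{Summation over scales}

\begin{proposition}\label{prop:scales}
Let $0<\rho,q,D<\infty$.
Let $\Xi$ be a family, $U\ge0$ a random variable, and $\cG_n$, $n\in\Z$, grids with $\#\cG_n\le(2^nU)^\rho$.
Suppose that, for all $n$, all stopping times $\tau$, and $1\le b<\infty$,
\begin{equation}\label{eq:block}
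\E\bigl(Z(\Xi,\cG_n,\tau)^b\bigm|\cF_\tau\bigr)\lesssim_b(D2^{-n})^b .
\end{equation}
Then $\norm{W^\rho\Xi}_q\lesssim D\norm U_q$.
\end{proposition}

\begin{proof}
We may assume $D=1$ and $U\in L^q$.
Fix $L\in\Z$, and put
\[
U_L:=U+2^{-L}(\#S)^{1/\rho},\qquad K:=\lceil2^{\rho+1}\rceil,\qquad c:=(1-2^{-\rho})^{-1}.
\]

\emph{Step 1: nested grids with bounded branching.}
We use the thinning device known as fractional cascading \cite{CG86}.
Let $\cT_L:=S\cup\bigcup_{j\le L}\cG_j$.
For $n<L$, list the elements of $\cT_{n+1}$ in increasing order as $\tau^n_1,\tau^n_2,\dots$, continued by $\infty$, and let
\[
\cT_n:=\bigcup_{j\le n}\cG_j\cup\{\tau^n_{iK}:i\ge1,\ \tau^n_{iK}<\infty\}.
\]
These are grids, and $\cT_n\subseteq\cT_{n+1}$.
Since $\#\cT_n\le c(2^nU)^\rho+K^{-1}\#\cT_{n+1}$, downward induction gives
\begin{equation}\label{eq:size}
\#\cT_n\le2c(2^nU_L)^\rho,\qquad n\le L.
\end{equation}
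For $n<L$, define $\xi^n_k$ like $2^nZ(\Xi,\cG_n,\tau^n_k)$, but with $\zeta\wedge\tau^n_{k+K}$ in place of $\zeta$ in \eqref{eq:Z}.
Then $\xi^n_k$ is $\cF_{\tau^n_{k+K}}$-measurable, and \eqref{eq:block} gives
\begin{equation}\label{eq:xi}
\E\bigl((\xi^n_k)^b\bigm|\cF_{\tau^n_k}\bigr)\lesssim_b\one_{\tau^n_k<\infty},\qquad0<b<\infty .
\end{equation}

\emph{Step 2: a pathwise bound.}
We claim that, for $s\in S$ and $t>s$,
\begin{equation}\label{eq:chain}
\abs{\Xi_{s,t}}\le\sum_{n<L}2^{-n}\max\{\xi^n_k:\tau^n_k\in[s,t]\},
\end{equation}
where $\max\emptyset=0$.
Let $\sigma_n:=\inf(\cT_n\cap[s,\infty))$.
Then $s=\sigma_L\le\sigma_{L-1}\le\dots$, and this sequence is eventually infinite by \eqref{eq:size}.
Choose $n_0$ with $\sigma_{n_0+1}\le t<\sigma_{n_0}$, and write
\[
\Xi_{s,t}=(\Xi_{s,t}-\Xi_{s,\sigma_{n_0+1}-})+\sum_{n_0<n<L}(\Xi_{s,\sigma_n-}-\Xi_{s,\sigma_{n+1}-}).
\]
The term with index $n\ge n_0$ vanishes unless $\sigma_{n+1}<\sigma_n$.
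In that case, $\sigma_{n+1}=\tau^n_k\in[s,t]$ for some $k$.
By the definition of $\cT_n$, the interval $[s,\sigma_n)$ misses $\cG_n$, and $\sigma_n\le\tau^n_{k+K}$.
The term is therefore bounded by $2^{-n}\xi^n_k$, which proves \eqref{eq:chain}.

\emph{Step 3: counting intervals.}
Let
\[
X_n:=\sum_k(\xi^n_k)^{4\rho},\qquad X^*:=\sup_{n<L}2^{-n}X_n^{1/\rho}.
\]
Let $j\in\Z$, and consider $m$ intervals as in the definition of $W^\rho$, with $\abs{\Xi_{s_l,t_l}}>4\cdot2^{-j}$ for all $l$.
If $j\ge L$, then $m\le\#S\le(2^jU_L)^\rho$.

Suppose that $j<L$.
Every point lies in at most two of the intervals, so at most $2\#\cT_j$ of them meet $\cT_j$.
For each of the others, only $n\ge j$ contribute to \eqref{eq:chain}.
Since $\sum_{n\ge j}2^{-n}2^{(n-j)/2}<4\cdot2^{-j}$, such an interval contains a point $\tau^n_k$ with $n\ge j$ and $\xi^n_k>2^{(n-j)/2}$.
Hence,
\[
m\le2\#\cT_j+2\sum_{j\le n<L}2^{-2\rho(n-j)}X_n\lesssim2^{j\rho}(U_L+X^*)^\rho .
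\]
As $j$ was arbitrary, $W^\rho\Xi\lesssim U_L+X^*$.

\emph{Step 4: a law of large numbers.}
Let $\nu_n:=\#\cT_{n+1}$ and
\[
Y_n:=\sum_k\Bigl((\xi^n_k)^{4\rho}-\E\bigl((\xi^n_k)^{4\rho}\bigm|\cF_{\tau^n_k}\bigr)\Bigr).
\]
By \eqref{eq:xi}, we have $X_n\lesssim\nu_n+\abs{Y_n}$.
The summands of $Y_n$ with $k$ in a fixed residue class modulo $K$ are martingale differences, and their conditional variances sum to $O(\nu_n)$.
For $b>2$, their $b$-th absolute moments sum to $O(\E\nu_n)$, and $\nu_n\le\nu_n^{b/2}$.
Thus, \eqref{eq:Ros} gives $\E\abs{Y_n}^b\lesssim_b\E\nu_n^{b/2}$ for all $0<b<\infty$.

Take $b=q/\rho$.
By \eqref{eq:size}, the integer $\nu_n$ vanishes unless $2^nU_L\gtrsim1$.
Therefore,
\[
\E\sum_{n<L}2^{-nq}\abs{Y_n}^{q/\rho}
\lesssim\E\sum_{n:\,2^nU_L\gtrsim1}2^{-nq}(2^nU_L)^{q/2}
\lesssim\E U_L^q .
\]
It follows that $\norm{X^*}_q\lesssim\norm{U_L}_q$, and hence $\norm{W^\rho\Xi}_q\lesssim\norm{U_L}_q$.
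Let $L\to\infty$.
\end{proof}

\section{Estimates for the It\^o integral}

\subsection{Product estimates}\label{sec:product}
We treat Theorems~\ref{thm:main} and~\ref{thm:entropy} together.
In the first case, put $G:=\abs F$ and $D:=\sqrt{N+1}$.
In the second, put $D:=D(\cN)$, which we may assume to be finite.

\begin{proposition}\label{prop:H}
Let $g$ be locally square integrable, $B:=[g]+\ang g$, and
\[
H_{s,t}:=\Bigl(\int_{(s,t]}G_{s,u-}^2\,dB_u\Bigr)^{1/2}.
\]
Then $\norm{W^\rho\Pi}_q\lesssim D\norm{W^\rho H}_q$ for all $0<\rho,q<\infty$.
\end{proposition}

\begin{proof}
By \eqref{eq:greedy-prop} and Proposition~\ref{prop:scales}, it suffices to verify \eqref{eq:block} for $\Xi=\Pi$ and $\cG_n=\cG(H,\lambda)$, where $\lambda=2^{-n}$.
Fix $\tau$, and let $S_\tau,\zeta$ be as in \eqref{eq:cell}.
For $s\in S_\tau$ and $t<\zeta$, we have $H_{s,t}<\lambda$.
In particular, $\abs{\Delta\Pi_{s,\tau}}<\lambda$.
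It remains to bound
\[
\max_{s\in S_\tau}\sup_{t<\zeta}\abs{Y^s_t},\qquad Y^s_t:=\Pi_{s,t}-\Pi_{s,t\wedge\tau}.
\]

Suppose that $F$ has rank at most $N$, and take $M$ from Lemma~\ref{lem:design} with $S'=S_\tau$.
For $t<\zeta$, we have $[M]_t+\ang M_t\le\sum_s\mu_sH_{s,t}^2\le\lambda^2$.
Since $\widehat J\le\ang M/(2\lambda)$, Lemma~\ref{lem:BDG} applies, and \eqref{eq:dom} gives \eqref{eq:block}.

Suppose now that $F$ has covering bound $\cN$.
Work on an event on which $S_\tau$ is a fixed nonempty set, with minimum $a$ and maximum $v$, and write $d=d_{a,v}$.
Since $H_{a,t}<\lambda$ for $t<\zeta$, the bound \eqref{eq:gauss} applies to $Y^s$ with $\kappa=\lambda$, and to $Y^s-Y^{s'}$ with $\kappa=\lambda d(s,s')$, for $s,s'\in S_\tau$.

For $j\ge0$, choose a $2^{-j}$-net $S^j\subseteq S_\tau$ with at most $\cN(2^{-j})$ elements.
For $j\ge1$, assign to each $s\in S^j$ a point $s^\flat\in S^{j-1}$ within distance $2^{1-j}$.
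Since $S$ is finite, these choices can be made $\cF_\tau$-measurably.
By a union bound, the conditional $L^b$ norm of $\max_{s\in S^j}\sup_{t<\zeta}\abs{Y^s_t-Y^{s^\flat}_t}$ is
\[
\lesssim_b\lambda2^{-j}\sqrt{\log\cN(2^{-j})}.
\]
The same holds for $j=0$ with $Y^{s^\flat}$ replaced by $0$.
For large $j$, every point of $S_\tau$ has distance $0$ from $S^j$.
Telescoping and summing over $j$, we obtain \eqref{eq:block}.
\end{proof}

The next lemma is a pathwise H\"older inequality.

\begin{lemma}\label{lem:Holder}
Let $A$ be nondecreasing with $A_0=0$, let $\beta>0$, and put $1/\varrho=1/p+\beta$.
If $\abs{\Xi_{s,t}}\le(A_t-A_s)^\beta\sup_{s\le u<t}G_{s,u}$, then $W^\varrho\Xi\le2^{1/\varrho}A_\infty^\beta\,V^{p,\infty}G$.
\end{lemma}

\begin{proof}
Among $m$ non-overlapping intervals $[s,t]$, fewer than $m/2$ satisfy $A_t-A_s>2A_\infty/m$, and fewer than $m/2$ satisfy $\sup_{s\le u<t}G_{s,u}>(2/m)^{1/p}V^{p,\infty}G$.
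On any remaining interval, $\abs{\Xi_{s,t}}\le(2/m)^{1/\varrho}A_\infty^\beta\,V^{p,\infty}G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1, and of \eqref{eq:entropy}]
Suppose first that $q_0<\infty$, and split $g=g'+g''$ as in \eqref{eq:Davis}.
For $g'$, use Proposition~\ref{prop:H} and then Lemma~\ref{lem:Holder} with $\beta=1/2$.
The integral against $g''$ is a Stieltjes integral, so Lemma~\ref{lem:Holder} applies to it directly, with $\beta=1$ and hence $\varrho\le\rho$.
We obtain
\[
\norm{W^\rho\Pi(F,g)}_q\lesssim D\norm[\big]{V^{p,\infty}G\cdot\bigl(([g']_\infty+\ang{g'}_\infty)^{1/2}+V^1g''\bigr)}_q ,
\]
and conclude by H\"older's inequality and \eqref{eq:Davis}.

Now let $q_0=\infty$, so that $q_1=q<\infty$, and normalize $\norm g_{\mathrm{BMO}}=1$.
Let $U_t$ be the weak $p$-variation of $G$ on $[0,t]$.
We may assume $U:=U_\infty\in L^q$.
For $l\in\Z$, put
\[
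\sigma_l:=\inf\{t:U_t>2^l\},\qquad h_l:=(B_\infty-B_{\sigma_l})^{1/2}.
\]
Let $H^l$ be defined like $H$, with the integral restricted to $(\sigma_l,\sigma_{l+1}]$.
Then $H\le\sum_lH^l$, because $G_{s,u-}=0$ for $u\le\inf_l\sigma_l$.
Lemma~\ref{lem:Holder}, applied with $G_{s,u}\one_{u<\sigma_{l+1}}$ in place of $G$, gives $W^\rho H^l\lesssim2^lh_l$.
Also, $h_l=0$ unless $2^l<U$.
The space $\ell^{\rho,\infty}$ has an equivalent $\theta$-norm for some $\theta=\theta(\rho)\in(0,1]$, so
\[
W^\rho H\lesssim\Bigl(\sum_{2^l<U}(2^lh_l)^\theta\Bigr)^{1/\theta}\lesssim U^{1/2}\sup_l2^{l/2}h_l .
\]
By \eqref{eq:JN},
\[
\E\sup_l(2^{l/2}h_l)^{2q}\lesssim\sum_l2^{lq}\,\P(U>2^l)\lesssim\E U^q .
\]
The Cauchy--Schwarz inequality gives $\norm{W^\rho H}_q\lesssim\norm U_q$, and Proposition~\ref{prop:H} finishes the proof.
\end{proof}

\subsection{Comparison with the square function}
In Theorem~\ref{thm:BDG}, the predictable bracket is not available.
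Instead, we enlarge the greedy grids so as to control the compensators of the large jumps.

\begin{proof}[Proof of Theorem~\ref{thm:BDG}]
Let $(\Xi,H)$ be either $(\Pi,\Sigma)$ or $(\Sigma,\Pi)$.
We show that
\[
\norm{W^\rho\Xi}_q\lesssim\sqrt{N+1}\,\norm{W^\rho H}_q .
\]
Let $U_t$ be the quantity $W^\rho$ for the family $H$ stopped at time $t$.
It is a continuous function of finitely many running maxima.
Hence it is \cadlag{}, adapted, and nondecreasing, with $U_0=0$.
We may assume $U_T\in L^q$.

\emph{Step 1: the grids.}
Fix $\lambda=2^{-n}$, and let $\gamma_k$ be given by \eqref{eq:greedy}.
For $\gamma_k<\infty$, put
\[
z_k:=2\max_{s\in S,\,s\ge\gamma_{k-1}}\abs{H_{s,\gamma_k}},\qquad A_t:=\sum_{k\ge1:\,\gamma_k\le t}z_k .
\]
Then $2\lambda\le z_k\le2U_{\gamma_k}$.
For either choice of $H$ and for $s\ge\gamma_{k-1}$, we have
\begin{equation}\label{eq:jumps}
\abs{\Delta\Pi_{s,t}}\le2\lambda\quad\text{for }t<\gamma_k,\qquad\abs{\Delta\Pi_{s,\gamma_k}}\le z_k .
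\end{equation}
There are at most $(U_T/\lambda)^\rho$ numbers $z_k$, and the $j$-th largest is at most $2U_Tj^{-1/\rho}$.
Since $\rho>1$, it follows that
\begin{equation}\label{eq:A}
A_T\lesssim\lambda(U_T/\lambda)^\rho .
\end{equation}
Also, $A_T\le2U_T\#S$ is integrable.
Let $\cG'_n$ consist of those times $\inf\{t:\widehat A_t\ge j\lambda\}$, $j=1,2,\dots$, that are finite, and put $\cG_n:=\cG(H,\lambda)\cup\cG'_n$.

\emph{Step 2: the conditional bound.}
Fix a stopping time $\tau$, define $S_\tau,\zeta$ using $\cG_n$, and take $M$ from Lemma~\ref{lem:design} with $S'=S_\tau$.
On $\{\tau<\infty\}$, let $k$ be such that $\gamma_{k-1}\le\tau<\gamma_k$.
Then $S_\tau\subseteq[\gamma_{k-1},\tau]$ and $\zeta\le\gamma_k$.
For $t<\zeta$, we therefore have $[M]_t^{1/2}\le\lambda$ if $H=\Sigma$, and $\abs{M_t}\le2\lambda$ if $H=\Pi$.

We apply Lemma~\ref{lem:BDG} with $2\lambda$ in place of $\lambda$.
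By \eqref{eq:jumps}, only a jump at $\gamma_k$ can contribute to $J$, and $dJ\le\one_{(\tau,\zeta]}\,dA$.
For $\tau\le t<\zeta$, the interval $(\tau,t]$ misses $\cG'_n$, so
\[
\widehat J_t\le\widehat A_t-\widehat A_\tau\le\lambda .
\]
The hypotheses of the lemma thus hold.
By \eqref{eq:dom} and \eqref{eq:jumps},
\[
Z(\Xi,\cG_n,\tau)\le2\lambda+\sqrt{2(N+1)}\,\sup_{t<\zeta}(\abs{M_t}+[M]_t^{1/2}).
\]
This proves \eqref{eq:block} with $D=\sqrt{N+1}$.

\emph{Step 3: the size of the grids.}
By Proposition~\ref{prop:scales} and \eqref{eq:greedy-prop}, it remains to show
\begin{equation}\label{eq:count}
\norm[\big]{\sup_n2^{-n}(\#\cG'_n)^{1/\rho}}_q\lesssim\norm{U_T}_q .
\end{equation}
As in the Davis decomposition, split $A=A'+A''$, where $A''$ collects the jumps at times with $U_t>2U_{t-}$.
Then $dA''\le4\,dU$, so $\widehat{A''}_T\le4\widehat U_T$.
The other jumps satisfy
\[
\Delta A'_t\le w_t:=4U_{t-}\one_{4U_{t-}>\lambda},
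\]
and $w$ is left continuous and nondecreasing.
The martingale $Y^{(n)}:=A'-\widehat{A'}$ has jumps bounded by $w$.
Its predictable bracket is at most the compensator of $Q:=\sum(\Delta A')^2$.
We have $\Delta Q\le w^2$ and $Q_\infty\le w_\infty A_T$.
Hence, \eqref{eq:Ros}, \eqref{eq:Len}, and \eqref{eq:A} give, for $0<b<\infty$,
\begin{equation}\label{eq:Y}
\norm{Y^{(n)}_T}_b\lesssim_b\norm{(w_\infty A_T)^{1/2}}_b+\norm{w_\infty}_b
\lesssim\lambda\norm[\big]{(U_T/\lambda)^{(1+\rho)/2}\one_{4U_T>\lambda}}_b .
\end{equation}

The integer $\#\cG'_n$ is at most $\widehat A_T/\lambda\le(A_T+\abs{Y^{(n)}_T}+4\widehat U_T)/\lambda$.
If it exceeds $2(A_T+\abs{Y^{(n)}_T})/\lambda$, then $1\le\#\cG'_n\le8\widehat U_T/\lambda\le(8\widehat U_T/\lambda)^\rho$.
Using \eqref{eq:A} in the opposite case, we obtain
\[
2^{-n}(\#\cG'_n)^{1/\rho}\lesssim U_T+\widehat U_T+2^{-n}\abs{2^nY^{(n)}_T}^{1/\rho}.
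\]
Since $q\ge1$, the second term is handled by \eqref{eq:dual}.
For the third, \eqref{eq:Y} with $b=q/\rho$ yields
\[
\E\sum_n2^{-nq}\abs{2^nY^{(n)}_T}^{q/\rho}
\lesssim\E\sum_{n:\,2^{n+2}U_T>1}2^{-nq}(2^nU_T)^{q(1+\rho)/(2\rho)}\lesssim\E U_T^q,
\]
because $(1+\rho)/(2\rho)<1$.
This proves \eqref{eq:count}.

If $g$ is continuous, then $J=0$ in Step 2.
We can then take $\cG_n=\cG(H,\lambda)$ and omit $A$ altogether, so that no restriction on $\rho$ or $q$ arises.
\end{proof}

\subsection{Convergence of Riemann sums}\label{sec:conv}
We now return to the whole time axis.
The following lemma and its proof are adapted from \cite[Lemma 4.1]{FZ23}.
Since convergence in probability is enough for us, we need no moment hypotheses.

\begin{lemma}\label{lem:approx}
If $F$ has finite rank and $T<\infty$, then $\sup_{s\le t\le T}\abs{F_{s,t}-F^{(\pi)}_{s,t}}\to0$ in probability.
\end{lemma}

\begin{proof}
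Taking $s=t$ in \eqref{eq:rank} gives $\sum_iF^i_{t,t}\tilde F^i_{t,u}=0$.
We may therefore replace $F^i_{s,t}$ by $F^i_{s,t}-F^i_{t,t}$ and assume $F^i_{t,t}=0$.
Given $\epsilon>0$, put $\pi_0:=0$ and
\[
\pi_{j+1}:=(\pi_j+1)\wedge\inf\Bigl\{t>\pi_j:\max_{k\le j}\abs{F_{\pi_k,t}-F_{\pi_k,\pi_j}}+\sum_i\abs{F^i_{\pi_j,t}}>\epsilon\Bigr\}.
\]
These stopping times increase strictly, by right continuity.

Suppose that they have a finite limit.
Then, for all large $j$, the expression in braces is at least $\epsilon$ at $t=\pi_{j+1}$.
Pass to a subsequence along which the maximizing index $k$ is constant or tends to infinity.
By the existence of joint limits, $F_{\pi_k,\pi_{j+1}}$ and $F_{\pi_k,\pi_j}$ have the same limit, and so do $F^i_{\pi_j,\pi_{j+1}}$ and $F^i_{\pi_j,\pi_j}=0$.
This is a contradiction, so $\pi$ is an adapted partition.

Comparing both $F_{s,t}$ and $F^{(\pi)}_{s,t}$ with $F_{\lfloor s,\pi\rfloor,t}$ and using \eqref{eq:rank}, we get
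\[
\sup_{s\le t\le T}\abs{F_{s,t}-F^{(\pi)}_{s,t}}\le\epsilon\Bigl(1+\sum_i\sup_{s\le t\le T}\abs{\tilde F^i_{s,t}}\Bigr).
\]
The last factor is almost surely finite and does not depend on $\epsilon$.
For $\pi'\supseteq\pi$, the error is at most twice as large, since $F^{(\pi')}-F^{(\pi)}=(F-F^{(\pi)})^{(\pi')}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Riemann sums are right continuous in $s$, so the estimate proved in Section~\ref{sec:product} applies to them and to their differences.
It is uniform in $\pi$.
Bounded martingales that are constant after a deterministic time are dense with respect to $\norm\cdot_{(q_0)}$.
To show that $\Pi^\pi(F,g)$ is a Cauchy net, we may therefore assume that $g$ is bounded and constant after time $T$.
Then
\[
\Pi^\pi(F,g)-\Pi^{\pi'}(F,g)=\Pi(E,g),\qquad E_{s,t}:=(F^{(\pi)}_{s,t}-F^{(\pi')}_{s,t})\one_{t<T},
\]
and $E$ has rank at most $2N$.

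If $p<\infty$, choose $p'>p$ with $1/r<1/p'+1/2$; otherwise, let $p'=\infty$.
By \eqref{eq:embed} and \eqref{eq:main}, with exponents $(p',q,\infty)$ in place of $(p,q_1,q_0)$,
\[
\norm{V^r\Pi(E,g)}_q\lesssim\sqrt{2N+1}\,\norm{V^{p',\infty}E}_q\norm g_{\mathrm{BMO}}.
\]
We have $V^{p',\infty}E\le V^{p,\infty}E\lesssim V^{p,\infty}F\in L^q$.
For $p<\infty$, we also have
\[
V^{p',\infty}E\le(V^{p,\infty}E)^{p/p'}(V^\infty E)^{1-p/p'}.
\]
In either case, Lemma~\ref{lem:approx} shows that $V^{p',\infty}E\to0$ in probability, and hence in $L^q$.

Thus, $\Pi^\pi(F,g)$ converges in $L^q(V^r)$.
The limit is an almost sure uniform limit of a sequence of Riemann sums, so it is right continuous in $s$ and \cadlag{} in $t$.
For each fixed $s$, it agrees with \eqref{eq:Pi}, by Lemma~\ref{lem:approx} and the continuity of the It\^o integral under locally uniform convergence in probability of the integrand.
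\end{proof}

Finally, let $F$ be any process of finite rank and $g$ any local martingale.
There are stopping times $\sigma_j\uparrow\infty$ such that $F_{s,t}\one_{t<\sigma_j}$ is bounded and $\norm{g_{\cdot\wedge\sigma_j}}_{(1)}<\infty$.
This truncation does not increase the rank, and it does not change the Riemann sums for $t<\sigma_j$.
By the case $p=q_1=\infty$, $q_0=1$ just proved, $\Pi^\pi(F,g)$ converges in probability, locally uniformly in $(s,t)$.
Its limit is the version announced in Section~\ref{sec:notation}.

\section{Sharpness}
The examples in this section prove the optimality claims made above.
The first one also completes the proof of Theorem~\ref{thm:entropy}.

\begin{example}[Rank and entropy]\label{ex:constants}
Let $g$ be a Brownian motion stopped at time $2$, and let $n_1,\dots,n_K\ge0$ be integers.
For each $k$, divide $[1,2)$ into $n_k$ equal half-open intervals, and let $\Phi_k$ be the set of the $2^{n_k}$ indicator functions of their unions.
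If $n_k=0$, let $\Phi_k=\{0\}$.
Let $s\mapsto\phi_s$ be a right continuous step function that runs through all sums $\sum_k2^{-k}\phi^k$, $\phi^k\in\Phi_k$, on $[0,1)$, and that vanishes for $s\ge1$.
Put
\[
F_{s,u}:=\phi_s(u),\qquad G_{s,u}:=\one_{s<1\le u}.
\]
Then $\abs F\le G$, $\Sigma(F,g)\le G$, and $V^pG=1$ for every $p$.
On the other hand, $\sup_s\Pi(F,g)_{s,2}$ is the sum over $k$ of $2^{-k}$ times the sum of the positive parts of $n_k$ Brownian increments of variance $1/n_k$.
The reverse Minkowski inequality in $L^{q\wedge1}$ gives
\begin{equation}\label{eq:lower}
\norm{V^\infty\Pi(F,g)}_q\gtrsim\sum_{k\le K}2^{-k}\sqrt{n_k}.
\end{equation}

If $K=1$ and $n_1=N$, then $F$ has rank at most $N$.
Hence, the factor $\sqrt{N+1}$ has the optimal order in \eqref{eq:main}, in \eqref{eq:strong}, and in the upper bound in \eqref{eq:BDG}.

Given $\cN$, choose instead $n_k$ so that
\[
m_k:=n_1+\dots+n_k=\lfloor\log_2\cN(2^{1-k})\rfloor,
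\]
and let $d_{a,v}(s,s'):=\sup_u\abs{\phi_s(u)-\phi_{s'}(u)}$.
Fixing $\phi^1,\dots,\phi^k$ leaves a set of diameter at most $2^{-k}$, and of diameter $0$ if $k=K$.
Hence, $F$ has envelope $G$ and covering bound $\cN$.
Since $\sqrt{m_k}\le\sum_{j\le k}\sqrt{n_j}$, the sum in \eqref{eq:lower} is at least $\frac12\sum_{k\le K}2^{-k}\sqrt{m_k}$.
As $K\to\infty$, this tends to a quantity comparable to $D(\cN)$.
\end{example}

\begin{example}[Strong variation at the critical exponent]\label{ex:strong}
Let $g$ be a Brownian motion stopped at time $1$.
If $p=\infty$, take $F\equiv1$.
Otherwise, choose an integer $k>1/p$ and put $\alpha=1/(kp)<1$.
Let $f$ be a Weierstrass function on $[0,1]$ whose oscillation on every subinterval $I$ is comparable to $\abs I^\alpha$, extended constantly after time $1$.
Then $F=(\delta f)^k$ has rank at most $k$, by the binomial formula.

In both cases, $V^pF<\infty$, and $\Sigma_{s,t}$ is deterministic and comparable to $(t-s)^{1/\rho}$ on $[0,1]$, where $1/\rho=1/p+1/2$.
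For the lower bound when $p<\infty$, note that $\abs{f_u-f_s}\gtrsim(t-s)^\alpha$ at some point $u\in[s,t]$, and hence on a fixed proportion of $[s,t]$ by H\"older continuity.
In particular, $V^\rho\Sigma<\infty$.

The random variable $\Pi_{s,t}$ is Gaussian with standard deviation $\Sigma_{s,t}$.
By Fatou's lemma and Blumenthal's zero-one law, for every $s<1$,
\[
\limsup_{t\downarrow s}\abs{\Pi_{s,t}}^\rho/(t-s)=\infty\qquad\text{almost surely}.
\]
Fubini's theorem and Vitali's covering theorem now give $V^\rho\Pi=\infty$ almost surely, as in the classical argument for Brownian motion \cite{Tay72}.
\end{example}

\begin{example}[The range in Theorem~\ref{thm:BDG}]\label{ex:range}
Let $F\equiv1$, so that $\Pi=\delta g$.
First, let $g$ be a compensated Poisson process of intensity $\epsilon\le1$ on $[0,1]$, with $\nu$ jumps.
Then $V^{\rho,\infty}\Sigma\le\nu^{1/\rho+1/2}$, which has $L^q$ norm $O(\epsilon^{1/q})$.
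On $\{\nu=0\}$, we have $g_t=-\epsilon t$.
There, $V^{\rho,\infty}g\ge\epsilon$, and $V^{\rho,\infty}g=\infty$ if $\rho<1$.
Hence, \eqref{eq:BDG} fails if $q<1$ or $\rho<1$.

For $\rho=1$, let $g$ be the pure jump L\'evy martingale on $[0,1]$ with L\'evy measure $x^{-2}\one_{(0,1)}(x)\,dx$.
Its $k$-th largest jump is $1/(1+\Gamma_k)$, where $\Gamma_k$ are the arrival times of a standard Poisson process.
The random variable $C:=\sup_kk/(1+\Gamma_k)$ has all moments, since $\P(C>x)\le\sum_{k>x}(e/x)^k$.
Among $m$ disjoint intervals $(s_l,t_l]$, at least $m/2$ miss the $\lfloor m/2\rfloor$ largest jumps, and the squares of the other jumps sum to $O(C^2/m)$.
Thus, $V^{1,\infty}\Sigma\lesssim C$.

On the other hand, with probability at least $1/e$, an interval of length $1/m$ contains no jump larger than $1/m$.
Conditionally on this event, the increment of $g$ has mean $-(\log m)/m$ and variance $m^{-2}$.
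By Chebyshev's inequality and the independence of increments, $V^{1,\infty}g\gtrsim\log m$ with probability tending to $1$.
Hence, $V^{1,\infty}g=\infty$ almost surely.
\end{example}

\end{document}
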